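# Royden's theorem for hyperbolic surface laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a compact lamination by hyperbolic surfaces, with no closed leaf of genus two, can be recovered from its Teichmüller space. Every isometry between connected open subsets of two such spaces is induced by a diffeomorphism of the laminations. We also prove that the Teichmüller metric of every compact hyperbolic lamination is its Kobayashi metric. In the absence of genus two leaves, the biholomorphism group of Teichmüller space is therefore the mapping class group, and the Teichmüller space of a foliation determines the ambient manifold.

## Introduction

The Teichmüller space of a closed surface is a cell, so its topology says little. Its geometry says much more: Royden [Ro] proved that, in genus at least three, all its biholomorphisms come from mapping classes. His argument has three parts. The Teichmüller metric is the Kobayashi metric, so biholomorphisms are isometries. A linear isometry between two tangent spaces comes from a conformal map between the corresponding surfaces. Lastly, these conformal maps all lie in one mapping class.

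Sullivan [Su1, Su2] attached a Teichmüller space $T(X)$ to every compact lamination $X$ by oriented hyperbolic surfaces. It is a complex Banach manifold with a Teichmüller metric. We carry out the three steps in this generality.

A *diffeomorphism* of laminations is a leaf-to-leaf homeomorphism which, together with its inverse, is smooth along the leaves with transversely continuous derivatives. Let $\mathrm{Mod}(X)$ be the group of diffeomorphisms of $X$ modulo leafwise isotopy, and $\mathrm{Mod}^+(X)$ the subgroup preserving the orientation of the leaves.

**Theorem A.** *Let $X$ and $X'$ be compact hyperbolic laminations without closed leaves of genus two. Every isometry from a non-empty connected open subset of $T(X)$ onto an open subset of $T(X')$ is induced by a diffeomorphism $X\to X'$, unique up to leafwise isotopy. Every biholomorphism $T(X)\to T(X')$ is induced by a diffeomorphism preserving the orientation of the leaves. In particular,*
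$$\mathrm{Isom}\,T(X)=\mathrm{Mod}(X),\qquad \mathrm{Aut}\,T(X)=\mathrm{Mod}^+(X).$$

**Theorem B.** *For every compact hyperbolic lamination $X$, the Teichmüller norm and distance on $T(X)$ are the Kobayashi norm and distance.*

**Theorem C.** *Let $X,X'$ be as in Theorem A, with hyperbolic metrics $g,g'$. Every surjective real-linear isometry between the tangent spaces at $[g]$ and $[g']$ has the form $v\mapsto h_*(\theta v)$ for a unique pair $(h,\theta)$. Here $h:X\to X'$ is a diffeomorphism with $h_*g=g'$, and $\theta:X\to S^1$ is continuous and constant on leaves.*

Nothing is assumed about the holonomy, the topology of the transversals, or the existence of a transverse invariant measure. Genus two has to be excluded. If $\Sigma$ has genus two, then $\Sigma\times S^1$ and the mapping torus of the hyperelliptic involution are not homeomorphic, yet both fibrations have Teichmüller space $C(S^1,T(\Sigma))$.

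Alvarez and Lessa [AL] showed that the Teichmüller space of the Hirsch foliation is homeomorphic to a space of closed plane curves. They suggested that the Teichmüller theory of this foliation might be tied to the geometry of the ambient 3-manifold. Theorem A gives such a tie for foliations in general.

**Corollary D.**

1. *Two foliations of closed manifolds by oriented hyperbolic surfaces, without closed leaves of genus two, are conjugate if their Teichmüller spaces are isometric or biholomorphic. In particular the manifolds are homeomorphic.*
2. *Hirsch foliations whose twisting numbers differ in absolute value have non-isometric Teichmüller spaces. For the standard Hirsch foliation, $\mathrm{Aut}\,T(M,\mathcal F)$ is infinite cyclic, generated by the simultaneous Dehn twist about the meridians.*
3. *Let $\mathcal F$ be a minimal co-oriented foliation of a closed oriented hyperbolic 3-manifold $M$. Unless $\mathcal F$ is both $\mathbb R$-covered and uniform, $\mathrm{Isom}\,T(M,\mathcal F)$ embeds in the finite group $\mathrm{Isom}(M)$.*

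For a single surface, Royden's rigidity theorem was extended by Earle–Kra [EK], Earle–Gardiner [EG] and Lakic [La], and then by Markovic [Ma] to all surfaces of non-exceptional type. The equality of the two metrics for arbitrary surfaces is due to Gardiner [Ga].

For laminations, the general results are Candel's uniformization theorem [Can], Sullivan's Bers embedding [Su2], and the infinite dimensionality of $T(X)$ in the non-trivial cases, due to Deroin [De] and Alvarez–Smith [AS]. Finer results concern particular examples. These include expanding circle maps [Su2, Gh], the universal solenoid and its modular group [Od, Ša], the Hirsch foliation [AL], and the weak unstable foliation of a geodesic flow [FPV]. We know of no published version of Theorems A, B or C for laminations with non-compact leaves.

The main difficulty is that one cannot argue leaf by leaf. The Teichmüller norm can exceed the supremum of the leafwise norms: for the universal solenoid this follows from McMullen's theorem on Poincaré series [Mc]. The cotangent space, whose description goes back to Sullivan [Su1], consists of holomorphic quadratic differentials weighted by transverse measures, and these may charge no leaf.

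For Theorem B we follow Royden's strategy of bounding the curvature, and do the computation almost everywhere with respect to one supporting covector. For Theorem C we recover the individual leaves from the Radon–Nikodym property, apply Markovic's theorem to each, and obtain transverse continuity from the weak\* topology. For Theorem A we use the two topologies on covectors in place of discreteness of the modular group. The norm topology prevents leaves from moving, and the weak\* topology produces a leafwise homotopy.

Section 1 fixes the setting and Section 2 describes the cotangent space. Theorems B, C and A are proved in Sections 3, 4 and 5, and Corollary D in Section 6.

## 1. Preliminaries

### 1.1 Hyperbolic laminations

**Laminations.** A *lamination* is a compact metrizable space $X$ covered by boxes $\mathbb D\times\Lambda$, where $\mathbb D$ is the unit disc. The changes of coordinates are locally of the form $(z,t)\mapsto(f_1(z,t),f_2(t))$, with $f_1$ smooth and orientation preserving in $z$. Throughout, *smooth* means $C^\infty$ along the leaves, with all leafwise derivatives continuous in all variables. A leaf meets a box in countably many plaques. Hence a continuous path contained in a leaf is continuous for the topology of that leaf.

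**Uniformization.** The lamination is *hyperbolic* if, for one and hence any smooth conformal structure, every leaf is covered by $\mathbb D$. By [Can], each smooth conformal structure then contains a unique smooth leafwise metric of curvature $-1$. Fix such a *base metric* $g$. The injectivity radius of the leaves is bounded below, and $X$ is covered by holomorphic boxes.

Let $\Omega$ be the set of holomorphic universal coverings $p:\mathbb D\to L_p$ of leaves. It is the unit tangent bundle of the lamination, so it is compact and $p\mapsto p(0)$ is a circle bundle over $X$. For a leafwise tensor $\kappa$, write $\kappa_p$ for the coefficient of $p^*\kappa$. If $\kappa$ is smooth, then $\kappa_p$ varies continuously with $p$ in $C^\infty_{loc}(\mathbb D)$. A Borel family $(\kappa_p)$ comes from a Borel tensor exactly when it is *natural*, meaning that $\kappa_{p\circ\gamma}=\gamma^*\kappa_p$ for all $\gamma\in\mathrm{Aut}(\mathbb D)$.

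**Teichmüller space.** The space $T(X)$ is the set of hyperbolic metrics modulo diffeomorphisms leafwise isotopic to the identity. A *leafwise homotopy* is a continuous homotopy along which each point stays in its leaf.

**Lemma 1.1.** *A diffeomorphism $k$ which is leafwise homotopic to the identity is leafwise isotopic to it.*

*Proof.* By compactness, the lifted tracks of the homotopy have uniformly bounded diameter. So $k$ lifts to a natural continuous family of uniformly quasiconformal diffeomorphisms $k_p$ of $\mathbb D$, equal to the identity on $\partial\mathbb D$.

Let $W_{p,s}$ be a quasiconformal self-map of $\mathbb D$ whose Beltrami coefficient is $s$ times that of $k_p$. Let $E_{p,s}$ be the Douady–Earle extension of its boundary values. The Earle–McMullen isotopy $E_{p,s}^{-1}\circ W_{p,s}$ [EM] joins the identity to $k_p$. It is natural, and continuous in $(p,s)$ in $C^\infty_{loc}$ by [AB, DE]. It therefore descends to $X$. ∎

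### 1.2 The Bers embedding

We refer to [Ah] for the classical facts used here.

**Borel differentials.** Let $\mathcal M$ be the Banach space of everywhere defined bounded Borel Beltrami differentials on $(X,g)$, with the supremum norm. Smooth $\mu$ with $\|\mu\|<1$ correspond to smooth conformal structures.

Let $\mathcal B$ be the space of functions $b(p)=\overline{q_p(0)}$ on $\Omega$, where $q$ is a bounded Borel quadratic differential, holomorphic on each leaf. Give it the supremum norm, and let $B\subset\mathcal B$ be the subspace of continuous functions.

**The Bers map.** For $\mu\in\mathcal M$ with $\|\mu\|<1$, let $w^\mu_p$ be the quasiconformal map of $\mathbb C$ with coefficient $\mu_p$ on $\mathbb D$ and $0$ outside, normalized by
$$w_p^\mu(z)=z+\beta(\mu)(p)\,z^{-1}+O(z^{-2}).$$
The Schwarzian derivatives of these maps outside $\mathbb D$ form a natural family, with value $-6\beta(\mu)(p)$ at infinity. Hence $\beta(\mu)\in\mathcal B$, and $\beta(\mu)$ determines every $w^\mu_p$ outside $\mathbb D$.

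Let $\mathcal S$ be the Beurling transform, a symmetric operator of norm at most one on $L^2(\mathbb D)$. Then $\partial w_p^\mu=(1-\mathcal S\mu_p)^{-1}1$ on $\mathbb D$, and $\beta(\mu)(p)=\frac1\pi\iint_{\mathbb D}\mu_p\,\partial w^\mu_p$. Thus $\beta$ is holomorphic, it sends continuous differentials into $B$, and
$$D\beta(\mu)\kappa\,(p)=\frac1\pi\iint_{\mathbb D}\kappa_p\,(\partial w_p^\mu)^2,\qquad D^2\beta(0)(\mu,\kappa)(p)=\frac2\pi\iint_{\mathbb D}\mu_p\,\mathcal S\kappa_p .\tag{1}$$
Put $P=D\beta(0)$.

The Ahlfors–Weill section $\sigma:\mathcal B\to\mathcal M$ is given by $(\sigma b)_p(0)=3b(p)$. It sends $B$ to smooth differentials. For $\|b\|<1/3$ we have
$$\beta(\sigma b)=b,\qquad D\beta(\sigma b)\circ\sigma=\mathrm{id};\qquad\text{in particular } P\sigma=\mathrm{id}.\tag{2}$$

**Theorem 1.2** (Sullivan [Su2]). *Two smooth Beltrami coefficients define the same point of $T(X)$ if and only if they have the same image under $\beta$. The resulting injection $T(X)\to B$ has open image. The complex structure it defines does not depend on the base metric.*

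### 1.3 The Teichmüller metric

Regard $T(X)$ as an open subset of $B$. If $b=\beta(\mu)$ with $\mu$ smooth, the *Teichmüller norm* at $b$ is
$$|v|_b=\inf\Big\{\Big\|\frac{\kappa}{1-|\mu|^2}\Big\| : \kappa \text{ smooth},\ D\beta(\mu)\kappa=v\Big\}.$$
This is the least size of a smooth Beltrami differential representing $v$, measured in the structure $\mu$, so it is intrinsic. The *Teichmüller distance* from the base point is $d(0,b)=\inf\operatorname{artanh}\|\mu\|$, over smooth $\mu$ with $\beta(\mu)=b$. Changing the base metric defines $d$ for all pairs. Diffeomorphisms, whether or not they preserve orientation, act by isometries.

**Lemma 1.3.**

1. *Always $\|v\|\le|v|_b$. If $\|b\|\le1/6$, then $|v|_b\le4\|v\|$.*
2. *There is $C$ such that $|v|_{b_1}\le(1+C\|b_1-b_2\|)\,|v|_{b_2}$ whenever $\|b_1\|,\|b_2\|\le1/6$.*
3. *The distance $d$ is the length distance of the norms $|\cdot|_b$.*
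4. *If $x$ is near $0$, $r$ is small and $\|b_j-x\|\le r$, then $d(b_1,b_2)=(1+O(r))\,|b_1-b_2|_x$, uniformly in $x$.*

*Proof.* (1) The first inequality follows from formula (1), because $w^\mu_p(\mathbb D)$ has area at most $\pi$. For the second, take $\kappa=\sigma v$.

(2) If $\kappa$ represents $v$ at $\sigma b_2$, then $\kappa+\sigma(v-D\beta(\sigma b_1)\kappa)$ represents $v$ at $\sigma b_1$, by formula (2). The correction has size $O(\|b_1-b_2\|\,\|\kappa\|)$.

(3) The path $s\mapsto\beta(s\mu)$, $0\le s\le1$, has length at most $\operatorname{artanh}\|\mu\|$. Conversely, let $b(s)$ be a $C^1$ path with $b(0)=0$ and $\dot b(0)=P\kappa$, where $\kappa$ is smooth. The implicit function theorem gives $r(s)=o(s)$ in $B$ with $\beta(s\kappa+\sigma r(s))=b(s)$. Hence $d(0,b(s))\le|s|\,\|\kappa\|+o(s)$. The base point is arbitrary, so $d$ is at most the length of any path.

(4) The segment gives the upper bound. By (1), almost minimizing paths stay within $10r$ of $x$, so (2) gives the lower bound. ∎

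## 2. The cotangent space

### 2.1 Holomorphic quadratic measures

By a *measure* we mean a functional on $\mathcal M$ of the form $m(\kappa)=\int\kappa\vartheta\,d|m|$. Here $|m|$ is a finite Borel measure on $X$, and $\vartheta$ is a Borel unit section of the dual line bundle. These are exactly the bounded functionals that are continuous under bounded pointwise convergence of sequences. A measure and its norm $|m|(X)$ are determined by its values on smooth differentials.

**Lemma 2.1.** *For a measure $\varphi$ the following are equivalent.*

- *(i) $\varphi(\bar\partial V)=0$ for every smooth leafwise vector field $V$.*
- *(ii) In each holomorphic box, $\varphi=\varphi_t(z)\,dx\,dy\,d\nu(t)$, where $\nu$ is a finite measure on $\Lambda$ and the $\varphi_t$ are holomorphic with $\iint|\varphi_t|=1$.*
- *(iii) $\varphi$ vanishes on $\ker P\subset\mathcal M$; that is, $\varphi=\varphi\circ\sigma P$.*

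*Moreover, if $\kappa\in\mathcal M$ and $P\kappa=0$, then $\kappa=\bar\partial V$ in the sense of distributions on each leaf, for a bounded Borel vector field $V$ that is continuous on leaves.*

*Proof.* Suppose $P\kappa=0$. Evaluating at all $p\circ\gamma$ gives $\iint\kappa_p(\zeta)(\zeta-z)^{-4}=0$ for $|z|>1$. The Cauchy transform $V_p$ of $\kappa_p$ therefore vanishes outside $\mathbb D$. It is the only continuous solution of $\bar\partial V_p=\kappa_p$ on $\overline{\mathbb D}$ that vanishes on the circle, so the family $(V_p)$ is natural. Since $|V_p(0)|\le2\|\kappa\|$, the last assertion follows.

(i)⇒(ii). Disintegrate $\varphi$ over the projection $\nu$ of $|\varphi|$ to $\Lambda$. Test against fields $v(z)\chi(t)$, with $v$ in a countable dense family, and apply Weyl's lemma on almost every plaque.

(ii)⇒(iii). If $P\kappa=0$, write $\kappa=\sum\bar\partial(\chi_jV)$ using a smooth partition of unity subordinate to boxes. Each term pairs to zero with $\varphi_t$ on every plaque.

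(iii)⇒(i). A smooth $V$ is bounded in the hyperbolic metric, so $V_p=O(1-|z|^2)$. Stokes' formula gives $P\bar\partial V=0$. ∎

Let $A$ be the Banach space of these measures. By the definition of $|\cdot|_0$, a covector $\xi$ at the base point gives a functional $\xi\circ P$ of the same norm on smooth differentials. By Riesz's theorem this is a measure, and it satisfies (i). Conversely, $\varphi\in A$ comes from $\xi=\varphi\circ\sigma$. Thus **$A$ is isometrically the dual of $(B,|\cdot|_0)$.**

### 2.2 Null sets

For $\varphi\in A$, let $L^1(\varphi)$ be the closed space of measures absolutely continuous with respect to $|\varphi|$. For a Borel set $N$, let $N^\sharp$ be the union of the leaves that meet $N$ in positive area.

**Lemma 2.2.** *If $|\varphi|(N)=0$, then $N^\sharp$ is Borel and $|\varphi|(N^\sharp)=0$. Consequently, if $m\in L^1(\varphi)$ and $\|\mu\|<1$, then $m\circ\sigma\circ D\beta(\mu)\in L^1(\varphi)$.*

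*Proof.* Fix a finite holomorphic atlas. Put $N_0=N$, and let $N_{j+1}$ be the union of the plaques that meet $N_j$ in positive area. In each box, $|\varphi|$ has the same null sets as $dx\,dy\,d\nu$. By Fubini's theorem every $N_j$ is Borel and null. Leaves are connected, so $N^\sharp=\bigcup_{j\ge1}N_j$.

The functional $m\sigma D\beta(\mu)$ is a measure, by (1) and dominated convergence. If $\kappa$ vanishes off a null set $N$, then $\sigma D\beta(\mu)\kappa$ vanishes off $N^\sharp$. ∎

### 2.3 Covectors carried by a leaf

By (ii), the elements of $A$ carried by a leaf $L$ form the space $Q(L)$ of integrable holomorphic quadratic differentials on $L$, with its usual norm. Restriction to $L$ maps $A$ onto $Q(L)$.

For $p\in\Omega$, define $e_p\in Q(L_p)$ by $e_p(\kappa)=P\kappa(p)$. As a covector, $e_p$ is evaluation at $p$, so $p\mapsto e_p$ is weak\* continuous. Replacing $p$ by another covering with the same value at $0$ multiplies $e_p$ by a unimodular constant.

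**Lemma 2.3.** *Suppose $L$ is not a closed surface of genus two. Let $p_1,p_2,p_3$ be coverings of $L$ with distinct values at $0$. Then the functionals $q\mapsto q_{p_j}(0)$ are linearly independent on $Q(L)$. The covectors $e_{p_j}$ are also linearly independent.*

*Proof.* Each $q\in Q(L)$ is bounded in the hyperbolic metric, because the injectivity radius is bounded below. Extended by zero, it defines $b\in\mathcal B$ with $e_p(\sigma b)=\overline{q_p(0)}$. So it suffices to prove the first assertion.

Suppose $\sum c_jq_{p_j}(0)=0$ for all $q\in Q(L)$, with the $c_j$ not all zero. Choose a compactly supported vector field $W$ on $L$ that is smooth off the points $p_j(0)$ and equals $c_jz^{-1}\partial_z$ near $p_j(0)$ in the chart $p_j$. Let $\kappa=\bar\partial W$ off these points, extended by zero.

By the residue theorem, $\kappa$ pairs to zero with $Q(L)$, and in particular with every $e_p$. Hence $P\kappa=0$, and $\kappa=\bar\partial V$ with $V$ bounded. The field $Z=W-V$ is meromorphic on $L$ and has between one and three poles, all simple. Its hyperbolic norm $|Z|$ is bounded outside a compact set.

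This norm tends to zero at infinity. Otherwise, lifts of $Z$ centred at a divergent sequence would subconverge to a non-zero holomorphic field on $\mathbb D$ of size $O(1-|z|^2)$, contradicting the maximum principle.

For a regular value $\varepsilon>0$, the region $R=\{|Z|\ge\varepsilon\}$, poles included, is thus compact. Away from zeros and poles, the hyperbolic Laplacian of $\log|Z|$ equals $1$. The outward derivative of $\log|Z|$ along $\partial R$ is non-positive. Green's formula gives
$$\mathrm{Area}(R)\le2\pi\cdot\#\{\text{poles}\}\le6\pi .$$
Letting $\varepsilon\to0$ gives $\mathrm{Area}(L)\le6\pi$. As $L$ has no cusps, it is closed of genus two, a contradiction. ∎

Therefore, if $X$ has no closed leaf of genus two, every $e_p$ is non-zero, and the line $\mathbb Ce_p$ determines the point $p(0)$.

## 3. The Kobayashi metric: proof of Theorem B

### 3.1 Changing the representative

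We will represent points of $T(X)$ by Borel coefficients. The next lemma transfers tangent vectors to such representatives.

**Lemma 3.1.** *Let $\mu,\mu'$ lie in the open unit ball of $\mathcal M$, with $\beta(\mu)=\beta(\mu')$. If $\kappa'\in\mathcal M$ and $|\kappa'|\le c(1-|\mu'|^2)$, then there is $\kappa\in\mathcal M$ with $|\kappa|\le c(1-|\mu|^2)$ and $D\beta(\mu)\kappa=D\beta(\mu')\kappa'$.*

*Proof.* The maps $w=w_p^\mu$ and $w'=w_p^{\mu'}$ agree outside $\mathbb D$, so $w(\mathbb D)=w'(\mathbb D)$. Define $\kappa_p$ by the following equality of functions on this domain:
$$\Big(\frac{\kappa_p}{1-|\mu_p|^2}\,\frac{\partial w}{\overline{\partial w}}\Big)\circ w^{-1}=\Big(\frac{\kappa'_p}{1-|\mu'_p|^2}\,\frac{\partial w'}{\overline{\partial w'}}\Big)\circ w'^{-1}.$$
Set $\kappa_p=0$ on the null set where either map, at the relevant point, fails to be differentiable with non-zero $\partial$-derivative. The family is Borel.

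It is also natural. Indeed, replacing $p$ by $p\circ\gamma$ replaces $w,w'$ by $M\circ w\circ\gamma$ and $M\circ w'\circ\gamma$, with the same Möbius map $M$. Integrating the equality over $w(\mathbb D)$ and using (1) finishes the proof. ∎

### 3.2 The curvature estimate

**Proposition 3.2.** *Let $f$ be a holomorphic map from a neighbourhood of $0\in\mathbb C$ to $T(X)$. Let $u(\lambda)$ be the Teichmüller norm of $f'(\lambda)$, and suppose $k=u(0)>0$. Then there is a harmonic function $H$ near $0$, with $H(0)=0$, such that*
$$\log u(\lambda)\ge\log k+H(\lambda)+k^2|\lambda|^2+o(|\lambda|^2).$$

*Proof.* Rescale $\lambda$ so that $k=1$. Take $f(0)$ as base point, and write $b(\lambda)\in B$ for $f(\lambda)$.

**A supporting covector.** By Hahn–Banach there is $\varphi\in A$ with $\|\varphi\|=1=\varphi(\sigma\dot b(0))$. Write $\varphi=\vartheta|\varphi|$, and let $\bar\vartheta$ be the unit Beltrami differential dual to $\vartheta$. In a box, $\bar\vartheta=\overline{\varphi_t}/|\varphi_t|$ almost everywhere.

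Choose smooth $\kappa_n$ with $P\kappa_n=\dot b(0)$ and $\|\kappa_n\|\to1$. Since $\varphi(\kappa_n)=1$,
$$\int|\kappa_n-\bar\vartheta|^2\,d|\varphi|\le\|\kappa_n\|^2-1\longrightarrow0 .$$
A subsequence converges to $\bar\vartheta$ off a null set $N$. Define $\mu_0=\bar\vartheta$ off $N^\sharp$ and $\mu_0=\kappa_1$ on $N^\sharp$. Dominated convergence on each leaf gives $P\mu_0=\dot b(0)$ everywhere. By Lemma 2.2, $\mu_0=\bar\vartheta$ holds $|\varphi|$-almost everywhere.

The implicit function theorem solves $\beta(\lambda\mu_0+\sigma r(\lambda))=b(\lambda)$ with $r(\lambda)\in\mathcal B$ holomorphic and $r(\lambda)=O(\lambda^2)$. We obtain a holomorphic family in $\mathcal M$ with
$$\mu(\lambda)=\lambda\mu_0+O(\lambda^2),\qquad\beta(\mu(\lambda))=b(\lambda).$$

**The first variation.** Define $m(\kappa)=\varphi\big(\sigma D^2\beta(0)(\mu_0,\kappa)\big)$. This is the derivative at $0$ of $\lambda\mapsto\varphi\sigma D\beta(\lambda\mu_0)$, so $m\in L^1(\varphi)$ by Lemma 2.2. We claim that $m\in A$.

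Let $V$ be a smooth vector field supported in a holomorphic box. Both $V$ and its covariant derivative are bounded. Hence $V_p$, extended by zero, is Lipschitz on $\mathbb C$, and $\mathcal S\bar\partial V_p=\partial V_p$.

For smooth $\mu$, the bracket $\mu\,\partial V-V\partial\mu$ is a well defined smooth Beltrami differential. Integration by parts in (1) gives
$$D^2\beta(0)(\mu,\bar\partial V)(p)=\frac2\pi\iint\mu_p\,\partial V_p=P(\mu\,\partial V-V\partial\mu)(p).$$
Apply $\varphi\sigma$, use $\varphi\sigma P=\varphi$, and integrate by parts on the plaques of the box:
$$\varphi\big(\sigma D^2\beta(0)(\mu,\bar\partial V)\big)=\int_\Lambda\iint_{\mathbb D}\mu\,\big(2\varphi_t\,\partial V+\varphi_t'\,V\big)\,dx\,dy\,d\nu(t).$$
Both sides are measures in the variable $\mu$; on the right this follows from Cauchy's estimate for $\varphi_t'$. So the identity holds for all $\mu\in\mathcal M$.

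For $\mu=\mu_0$ the integrand is $2\,\partial(|\varphi_t|V)$. Its integral vanishes because $|\varphi_t|V$ is Lipschitz with compact support. Thus $m(\bar\partial V)=0$. A partition of unity and Lemma 2.1 give $m\in A$, that is, $m\sigma P=m$.

**The estimate.** Put
$$a_\lambda=(\varphi-\lambda m)\circ\sigma\circ D\beta(\mu(\lambda)).$$
By Lemma 2.2 this is a holomorphic family in $L^1(\varphi)$. Its value at $0$ is $\varphi$, and its derivative at $0$ is $m-m\sigma P=0$. Hence $a_\lambda=(1+\lambda^2\psi)\varphi+O(\lambda^3)$ for some $|\varphi|$-integrable function $\psi$. Dominated convergence gives
$$\|a_\lambda\|=1+\mathrm{Re}(c_1\lambda^2)+o(|\lambda|^2),\qquad c_1=\int\psi\,d|\varphi| .$$

The function $G(\lambda)=(\varphi-\lambda m)(\sigma\dot b(\lambda))$ is holomorphic, and $G(0)=1$. Let $c>u(\lambda)$. Apply Lemma 3.1 with $\mu'=\sigma b(\lambda)$. We get $\kappa$ with $D\beta(\mu(\lambda))\kappa=\dot b(\lambda)$ and $|\kappa|\le c(1-|\mu(\lambda)|^2)$, so that $G(\lambda)=a_\lambda(\kappa)$.

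Now $|\mu(\lambda)|^2=|\lambda|^2+O(|\lambda|^3)$ uniformly, $|\varphi|$-almost everywhere. Letting $c$ decrease to $u(\lambda)$, we find
$$|G(\lambda)|\le u(\lambda)\,\big(1-|\lambda|^2+O(|\lambda|^3)\big)\,\|a_\lambda\| .$$
The proposition follows with $H=\log|G|-\mathrm{Re}(c_1\lambda^2)$. ∎

### 3.3 The Schwarz lemma

*Proof of Theorem B.* Give $\mathbb D$ the metric $|d\lambda|/(1-|\lambda|^2)$. The discs $\lambda\mapsto\beta(\lambda\kappa/\|\kappa\|)$ show that the Kobayashi norm and distance are at most the Teichmüller ones.

Conversely, let $f:\mathbb D\to T(X)$ be holomorphic and non-constant. Replace it by $f(r\lambda)$, with $r<1$. The continuous function $(1-|\lambda|^2)u(\lambda)$ then attains its maximum $k>0$ in $\mathbb D$. After a Möbius change of variable, it does so at $0$. Thus
$$\log u(\lambda)\le\log k-\log(1-|\lambda|^2).$$
Averaging this inequality and that of Proposition 3.2 over small circles gives $k\le1$. Letting $r\to1$, we see that holomorphic discs do not increase norms. By Lemma 1.3(3) they do not increase distances either. This gives both reverse inequalities. ∎

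## 4. Linear isometries: proof of Theorem C

From now on no leaf is closed of genus two. Take $g,g'$ as base metrics, and use primes for objects attached to $X'$. Let $U:(B,|\cdot|_0)\to(B',|\cdot|_0)$ be a surjective real-linear isometry. Identifying covectors with their real parts, we obtain a transpose $U^*:A'\to A$. It is a weak\* continuous, surjective, real-linear isometry.

### 4.1 Recovering the leaves

**Proposition 4.1.** *There is a bijection $L\mapsto L'$ between the leaves of $X$ and of $X'$ such that $U^*Q(L')=Q(L)$.*

*Proof.* Two measures are mutually singular exactly when both $\|m_1+m_2\|$ and $\|m_1-m_2\|$ equal $\|m_1\|+\|m_2\|$. So $U^*$ and its inverse preserve mutual singularity.

Fix a leaf $L'$ and put $Y=U^*Q(L')$. Then $A=Y\oplus Y^\perp$, where $Y^\perp$ is the image of the measures giving no mass to $L'$. Every element of $Y^\perp$ is singular to every element of $Y$. It follows that
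$$\psi\in Y\quad\Longrightarrow\quad A\cap L^1(\psi)\subset Y.\tag{3}$$
Indeed, the $Y^\perp$ component of an element of $A\cap L^1(\psi)$ is both absolutely continuous and singular with respect to $|\psi|$.

By Weyl's lemma, $Q(L')$ is a weak\* closed subspace of a space of finite measures on $L'$. It is therefore a separable dual space. By the Dunford–Pettis theorem [DU, Ch. III] it has the Radon–Nikodym property, and so does $Y$.

Choose $\psi\in Y$ non-zero. For Borel $E\subset X$, put $\Gamma(E)=(1_E\psi)\circ\sigma P$. This measure vanishes on $\ker P$ and lies in $L^1(\psi)$ by Lemma 2.2. By (3), $\Gamma(E)\in Y$. Also $\|\Gamma(E)\|\le3|\psi|(E)$. The Radon–Nikodym property gives a Bochner integrable $y:X\to Y$ with $\Gamma(E)=\int_Ey\,d|\psi|$.

Choose a Borel section $x\mapsto p_x$ of $\Omega\to X$. The definition of $\sigma$ gives a unimodular Borel function $\vartheta$ such that
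$$\Gamma(E)(\kappa)=\int_E3\vartheta(x)\,e_{p_x}(\kappa)\,d|\psi|(x).$$
Compare the two expressions on a countable dense family of smooth $\kappa$. We get $y(x)=3\vartheta(x)e_{p_x}$ almost everywhere. So $Y$ contains a non-zero element $q$ of $Q(L)$ for some leaf $L$.

The zeros of $q$ are isolated, so (3) gives $Q(L)\subset Y$. If $\chi\in Y$, then $1_{X\setminus L}\chi$ lies in $Y$ by (3), and it is singular to $q$. But $Q(L')$, and hence $Y$, contains no two non-zero mutually singular elements. So $\chi\in Q(L)$, and $Y=Q(L)$. Applying the same argument to $U^{-1}$ shows that the correspondence is bijective. ∎

### 4.2 The map on each leaf

The next proof uses the equimeasurability method of Rudin [Ru], which Markovic [Ma] introduced into this subject.

**Lemma 4.2.** *A surjective real-linear isometry $\Psi:Q(L')\to Q(L)$ is complex linear or antilinear.*

*Proof.* Fix $q_0\ne0$ in $Q(L')$ and a dense sequence $(q_j)_{j\ge1}$. For $x'\in L'$ with $q_0(x')\neq0$, and $s\in\mathbb R$, put
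$$\ell'_{x',s}(q)=\mathrm{Re}\big((1-is)\,(q/q_0)(x')\big).$$
Give the set of such pairs the finite measure $\omega'=|q_0|\otimes\frac12(1+s^2)^{-3/2}ds$. Then $\|q\|=\int|\ell'_{x',s}(q)|\,d\omega'$. Define $\ell_{x,s}$ and $\omega$ on $L$ in the same way, using $\Psi q_0$.

Consider the maps $\Phi'=(\ell'_{x',s}(q_j))_j$ and $\Phi=(\ell_{x,s}(\Psi q_j))_j$, with values in $\mathbb R^{\mathbb N}$. For real $t$ and finitely many real $t_j$,
$$\int\Big|t+\sum t_j\Phi_j\Big|\,d\omega=\Big\|tq_0+\sum t_jq_j\Big\|=\int\Big|t+\sum t_j\Phi'_j\Big|\,d\omega' .$$
Differentiating twice in $t$, in the sense of distributions, shows that $\sum t_j\Phi_j$ and $\sum t_j\Phi'_j$ have the same law. By the Cramér–Wold theorem, $\Phi_*\omega=\Phi'_*\omega'$. The image of $\Phi$ is $\sigma$-compact. So for almost every $(x',s')$ there is $(x,s)$ with $\ell'_{x',s'}=\ell_{x,s}\circ\Psi$.

For almost every $x'$ this holds for three distinct values of $s'$. The three functionals $\ell'_{x',s'}$ are pairwise independent and satisfy a linear relation with non-zero coefficients. So do the three corresponding functionals $\ell_{x,s}$. By Lemma 2.3 they are based at the same point $x$. Hence $\Psi$ maps the differentials vanishing at $x'$ onto those vanishing at $x$.

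Consequently $J=\Psi^{-1}\circ i\circ\Psi$ preserves vanishing at almost every point. In local coordinates, $Jq=aq+c\bar q$ almost everywhere, with $a,c$ independent of $q$. Then $c\bar q=\frac12(Jq+iJ(iq))$ is holomorphic for every $q$.

If $c$ were not almost everywhere zero, the conjugate of every ratio of elements of $Q(L')$ would be meromorphic. All these ratios would be constant, contradicting Lemma 2.3. So $c=0$. Now $a=Jq_0/q_0$ is meromorphic and $a^2=-1$. Hence $J=\pm i$. ∎

We use the following result.

**Theorem 4.3** (Markovic [Ma, Theorem 1.1]). *Let $R,R'$ be Riemann surfaces, neither of which is a closed surface of genus $\gamma$ minus $n$ points with $2\gamma+n\le4$. Every surjective complex-linear isometry $Q(R')\to Q(R)$ has the form $q\mapsto\theta\,h^*q$, with $h:R\to R'$ biholomorphic and $\theta$ a unimodular constant.*

Our leaves have no cusps and are not closed of genus two, so they satisfy the hypothesis. Apply the theorem to each $U^*:Q(L')\to Q(L)$, replacing $L'$ by its mirror image in the antilinear case. We obtain a bijection $h:X\to X'$, conformal or anticonformal on each leaf.

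The covectors $e_p$ are natural under conformal maps. Hence $U^*$ maps $\mathbb Ce_{p'}$ onto $\mathbb Ce_p$ when $p'(0)=h(p(0))$. Together with Lemma 2.3, this gives
$$p'(0)=h(p(0))\quad\Longleftrightarrow\quad U^*e_{p'}=\zeta e_p\ \text{ for some }\zeta\in S^1.\tag{4}$$

### 4.3 Transverse continuity

*Proof of Theorem C.* Let $x_n\to x$. Choose $p_n,p_n'$ over $x_n,h(x_n)$, and $\zeta_n$ as in (4). Along any subsequence on which all three converge, weak\* continuity gives $U^*e_{p'}=\zeta e_p$ for the limits. By (4), $p'(0)=h(x)$. Compactness now shows that $h$ is continuous, hence a homeomorphism.

In holomorphic boxes, $h$ is locally a continuous family of injective holomorphic or antiholomorphic maps of plaques. By Cauchy's estimates $h$ and $h^{-1}$ are smooth, and the set where $h$ reverses orientation is open and closed. Also $h_*g=g'$.

Reverse the orientation of $X'$ on the image of that set. This does not change the metric space $T(X')$, and it makes $h$ holomorphic. Let $\theta$ take on each leaf the constant value given by Theorem 4.3. Then
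$$(Uv)(h\circ p)=\theta(p(0))\,v(p),\qquad v\in B,\ p\in\Omega .$$
This says that $Uv=h_*(\theta v)$. For each $p$ there is $v\in B$ with $v(p)\ne0$, so $\theta$ is continuous. Finally, (4) determines $h$, and the last formula then determines $\theta$. ∎

## 5. Rigidity: proof of Theorem A

### 5.1 Differentiability of isometries

We need a quantitative form of the reflection proof of the Mazur–Ulam theorem; compare [Ge, Vä].

**Lemma 5.1.** *Let $F$ be a bijection between subsets of normed spaces, let $R=\|x-y\|$, and let $0<\eta\le1/2$. Suppose that $F$ and $F^{-1}$ are defined and $e^\eta$-Lipschitz on the balls of radius $2R$ about $x$ and $F(x)$ respectively. Then*
$$\delta_0:=\Big\|F\Big(\frac{x+y}2\Big)-\frac{F(x)+F(y)}2\Big\|\le11\,\eta R .$$

*Proof.* Let $\rho$ be the point reflection in $z=(x+y)/2$, and $\rho'$ the point reflection in $(F(x)+F(y))/2$. Put $G_1=\rho F^{-1}\rho'F$ and $G_{j+1}=\rho G_j^{-1}\rho G_j$. Choose $n$ with $1/2<2^n\eta\le1$.

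The word $G_j$ contains $2^j$ letters $F^{\pm1}$. Every letter respects the pairs $\{x,y\}$ and $\{F(x),F(y)\}$. So all points met in computing $G_n(z)$ lie within $eR/2$ of both points of the relevant pair, and hence inside the given balls.

For $\delta_j=\|G_j(z)-z\|$, the Lipschitz bounds give $\delta_{j+1}\ge2e^{-2^j\eta}\delta_j$ for $0\le j<n$. Therefore $2^n\delta_0/e\le\delta_n\le(e+1)R/2$, which proves the lemma. ∎

**Lemma 5.2.** *An isometry $F$ between open subsets of $T(X)$ and $T(X')$ is real $C^1$. Its differentials are surjective isometries for the Teichmüller norms.*

*Proof.* Work in Bers charts with $F(0)=0$. For $x,y$ near $0$, use the norms $|\cdot|_x$ and $|\cdot|_{F(x)}$. By Lemma 1.3(4), Lemma 5.1 applies with $\eta=O(\|x-y\|)$. The midpoint error is thus $O(\|x-y\|^2)$, uniformly.

Consecutive terms of the sequence $2^n(F(x+2^{-n}v)-F(x))$ differ by $O(2^{-n}\|v\|^2)$. Its limit $D_xv$ therefore exists, and
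$$F(x+v)-F(x)-D_xv=O(\|v\|^2).$$
The midpoint estimate makes $D_x$ additive. It is bounded, hence real-linear. Expanding $F(x+v+v')$ at $x$ and at $x+v'$, with $\|v\|=\|v'\|$, gives $\|D_{x+v'}-D_x\|=O(\|v'\|)$. So $F$ is $C^1$, and the same holds for $F^{-1}$. By Lemma 1.3(4), the differentials preserve norms. ∎

### 5.2 From tangent spaces to mapping classes

**Proposition 5.3.** *An isometry $F$ between open subsets of $T(X)$ and $T(X')$ is induced, near each point, by a diffeomorphism.*

*Proof.* Apply Theorem C to the differential at the given point, and compose $F$ with the map induced by the inverse of the resulting diffeomorphism. We may thus assume that $X'=X$, that $F(0)=0$ in a Bers chart, and that $dF_0$ is multiplication by a function $\theta$. We show that $F$ is the identity near $0$.

For small $b$, let $g_b$ be the hyperbolic metric in the conformal class $\sigma b$. Theorem C, applied to $dF_b$, gives a diffeomorphism $h_b$ of $X$ taking $g_b$ to $g_{F(b)}$. By uniqueness, $h_0=\mathrm{id}$.

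**The leaves do not move.** For $p\in\Omega$, let $\mathrm{ev}_p\in B^*$ be evaluation at $p$. Formula (1) shows that, as a covector at any point $b$, it is a measure carried by $L_p$. The function $p\mapsto\|\mathrm{ev}_p\|_{B^*}$ is lower semicontinuous, and it is positive by Lemma 2.3. It is therefore bounded below by some $c_0>0$.

At the point $b$, the covector $dF_b^*\mathrm{ev}_p$ is carried by $h_b^{-1}(L_p)$. Suppose this leaf differs from $L_p$. Then $dF_b^*\mathrm{ev}_p$ and $\theta(p(0))\mathrm{ev}_p$ are mutually singular. Write $|\cdot|_b^*$ for the dual norm. Lemma 1.3(1) gives
$$\|dF_b-dF_0\|\ \ge\ \big|dF_b^*\mathrm{ev}_p-\theta(p(0))\,\mathrm{ev}_p\big|_b^*\ \ge\ |\mathrm{ev}_p|^*_b\ \ge\ c_0/4 .$$
Since $F$ is $C^1$, this is impossible for $b$ in a small ball about $0$, independent of $p$. For such $b$, the map $h_b$ preserves every leaf.

**Joint continuity.** Let $W_p^b$ be the quasiconformal self-map of $\mathbb D$ with coefficient $(\sigma b)_p$ that fixes $0$ and $1$. Then $p\circ(W^b_p)^{-1}$ is a holomorphic covering for $g_b$, based at $p(0)$. Let $e^b_p$ be the covector at $b$ attached to it in §2.3. The vector $v\in B$ is tangent to the family $\sigma b+\lambda\sigma v$, so a change of variables gives
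$$e_p^b(v)=\frac1\pi\iint_{\mathbb D}(\sigma v)_p\,(\partial W_p^b)^2 .$$

These covectors are uniformly bounded, and they are weak\* continuous in $(b,p)$. Indeed, $W^b_p$ is continuous in $(b,p)$ in $C^\infty_{loc}$ by [AB] and elliptic regularity. Its Jacobian always has integral $\pi$. By Scheffé's lemma, $(\partial W_p^b)^2$ is continuous in $L^1(\mathbb D)$.

Now let $(b_n,x_n)\to(b,x)$. Choose $p_n,p_n'$ over $x_n,h_{b_n}(x_n)$. By (4),
$$dF_{b_n}^*\,e^{F(b_n)}_{p_n'}=\zeta_n\,e^{b_n}_{p_n},\qquad|\zeta_n|=1 .$$
Along a subsequence on which $p_n,p_n',\zeta_n$ converge, this identity passes to the limit, since $dF$ is norm continuous. By (4) again, the limit of $p_n'(0)$ is $h_b(x)$. So $(b,x)\mapsto h_b(x)$ is continuous.

**Conclusion.** For small $b$, the map $(s,x)\mapsto h_{sb}(x)$ is a leafwise homotopy from the identity to $h_b$. By Lemma 1.1, $g_b$ and $g_{F(b)}$ are equivalent. Hence $F(b)=b$. ∎

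*Proof of Theorem A.* We first prove uniqueness. Suppose that a diffeomorphism $h$ of $X$ acts as the identity near $[g]$. After a leafwise isotopy we may assume $h_*g=g$. Its differential at $[g]$ is the identity, so the uniqueness in Theorem C gives $h=\mathrm{id}$. Thus a diffeomorphism is determined, up to leafwise isotopy, by its action on any non-empty open set.

The isotopy class supplied by Proposition 5.3 is therefore locally constant on the domain of the isometry. If the domain is connected, it is constant. This proves the first assertion.

The space $T(X)$ is connected, through the paths $s\mapsto\beta(s\mu)$. By Theorem B, a biholomorphism is an isometry, so it is induced by a diffeomorphism $h$. The differential $h_*$ is antilinear on the vectors supported in the open and closed set where $h$ reverses orientation. If that set were non-empty, there would be non-zero such vectors, by Lemma 2.3. So $h$ preserves orientation. Conversely, orientation preserving diffeomorphisms act holomorphically by Theorem 1.2. ∎

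## 6. Foliations: proof of Corollary D

The first statement is a special case of Theorem A.

### 6.1 Hirsch foliations

We use the description in [AL]. The manifold $M$ is obtained from a bundle $M_0$ of pairs of pants $\mathcal P_t$, $t\in\mathbb R/2\pi\mathbb Z$, by gluing its two boundary tori. The resulting torus $\mathbb T$ is the only JSJ torus of $M$. The twisting number $k$ is the intersection number of the Seifert fibres coming from its two sides, and it is odd. Thus $|k|$ is a topological invariant of $M$. The leaves are non-compact, so Theorem A proves the first half of statement 2.

In the standard foliation, the outer boundary $\gamma_t$ of $\mathcal P_t$, called a *meridian*, is glued to an inner boundary of $\mathcal P_{2t}$. Alvarez and Lessa show that every hyperbolic metric is equivalent to one with geodesic meridians. The simultaneous Dehn twist about the meridians shifts their twist coordinate by $2\pi$, so it has infinite order. We must show that it generates $\mathrm{Mod}^+(M,\mathcal F)$.

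**The meridians are preserved.** Let $h$ preserve the orientation of the leaves. After a leafwise isotopy, the meridians are geodesics for both $g$ and $h_*g$, for a suitable $g$. The curve $h(\gamma_t)$ is a simple closed geodesic of $h_*g$. It is freely homotopic into $\mathbb T$, by uniqueness of the JSJ torus.

Suppose it crossed a meridian. It would then be cut into essential arcs of pairs of pants. No such arc is homotopic in $M_0$, with fixed endpoints, into $\partial M_0$, as one sees in the cover $\mathcal P_0\times\mathbb R$. By the normal form theorem for HNN extensions, $h(\gamma_t)$ could not be homotoped off $\mathbb T$, a contradiction. So $h(\gamma_t)$ lies in a pair of pants, and being a simple closed geodesic it is a meridian.

**The action on the pants.** Applying this also to $h^{-1}$, we get $h(\mathcal P_t)=\mathcal P_{\phi(t)}$ for a circle homeomorphism $\phi$. The two boundary tori of $M_0$ meet each pair of pants in one and two circles respectively, so $h$ preserves each of them. Hence $h(\gamma_t)=\gamma_{\phi(t)}$ and $\phi(2t)=2\phi(t)$. This forces $\phi=\pm\mathrm{id}$.

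The Seifert fibre generates the centre of $\pi_1(M_0)$. So $h$ multiplies both fibre classes in $H_1(\mathbb T)$ by the sign of $\phi$. Since $k\neq0$, it preserves the orientation of $\mathbb T$. It also preserves that of the meridians, so $\phi=\mathrm{id}$. The two fibre classes span $H_1(\mathbb T;\mathbb Q)$, so $h$ acts trivially on $H_1(\mathbb T)$.

We can therefore isotope $h$ leafwise, sliding along the meridians, until it is the identity on $\mathbb T$. On each $\mathcal P_t$, it is then homotopic relative to the boundary to a product of boundary twists. By continuity in $t$, the exponents are a constant $n_1$ at the outer boundary and a constant $n_2$ at both inner boundaries. The geodesic homotopy in each pair of pants, with Lemma 1.1, shows that $h$ is leafwise isotopic to the $(n_1+n_2)$-th power of the simultaneous twist. Theorem A completes the proof of statement 2.

### 6.2 Hyperbolic 3-manifolds

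Let $\mathcal F$ be as in statement 3. It is taut and has no closed leaf. Its leaves are hyperbolic, by Candel's theorem [Cal, Ch. 7]. Theorem A and Mostow rigidity give a homomorphism
$$\mathrm{Isom}\,T(M,\mathcal F)=\mathrm{Mod}(M,\mathcal F)\longrightarrow\mathrm{Out}(\pi_1M)=\mathrm{Isom}(M).$$
An element $h$ of the kernel is homotopic to the identity of $M$.

We use [BFFP, Corollary 3.10 and Lemma 3.11]. If a homeomorphism homotopic to the identity preserves a minimal taut foliation of $M$ that is not both $\mathbb R$-covered and uniform, then the lift $\tilde h$ commuting with deck transformations preserves every lifted leaf. It also moves points a bounded distance within their leaves.

The lifted leaves are planes, and each meets a small box in at most one plaque. Compact discs in them have product neighbourhoods, so the leafwise geodesic from $x$ to $\tilde h(x)$ depends continuously on $x$. These geodesics descend to a leafwise homotopy from the identity to $h$. By Lemma 1.1 the kernel is trivial. ∎

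## References

- [AB] L. Ahlfors, L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).
- [Ah] L. Ahlfors, *Lectures on quasiconformal mappings*, 2nd ed., AMS, 2006.
- [AL] S. Alvarez, P. Lessa, *The Teichmüller space of the Hirsch foliation*, Ann. Inst. Fourier 68 (2018).
- [AS] S. Alvarez, G. Smith, *Earthquakes and graftings of hyperbolic surface laminations*, arXiv:1907.12126.
- [BFFP] T. Barthelmé, S. Fenley, S. Frankel, R. Potrie, *Partially hyperbolic diffeomorphisms homotopic to the identity in dimension 3, Part I*, arXiv:1908.06227.
- [Cal] D. Calegari, *Foliations and the geometry of 3-manifolds*, Oxford, 2007.
- [Can] A. Candel, *Uniformization of surface laminations*, Ann. Sci. École Norm. Sup. 26 (1993).
- [De] B. Deroin, *Nonrigidity of hyperbolic surfaces laminations*, Proc. AMS 135 (2007).
- [DE] A. Douady, C. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986).
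- [DU] J. Diestel, J. Uhl, *Vector measures*, AMS, 1977.
- [EG] C. Earle, F. Gardiner, *Geometric isomorphisms between infinite dimensional Teichmüller spaces*, Trans. AMS 348 (1996).
- [EK] C. Earle, I. Kra, *On isometries between Teichmüller spaces*, Duke Math. J. 41 (1974).
- [EM] C. Earle, C. McMullen, *Quasiconformal isotopies*, in *Holomorphic functions and moduli I*, Springer, 1988.
- [FPV] J. Farre, B. Pozzetti, G. Viaggi, *Geometry of hyperconvex representations of surface groups*, arXiv:2407.20071.
- [Ga] F. Gardiner, *Approximation of infinite-dimensional Teichmüller spaces*, Trans. AMS 282 (1984).
- [Ge] J. Gevirtz, *Injectivity in Banach spaces and the Mazur–Ulam theorem on isometries*, Trans. AMS 274 (1982).
- [Gh] É. Ghys, *Laminations par surfaces de Riemann*, Panor. Synthèses 8, SMF, 1999.
- [La] N. Lakic, *An isometry theorem for quadratic differentials on Riemann surfaces of finite genus*, Trans. AMS 349 (1997).
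- [Ma] V. Markovic, *Biholomorphic maps between Teichmüller spaces*, Duke Math. J. 120 (2003).
- [Mc] C. McMullen, *Amenability, Poincaré series and quasiconformal maps*, Invent. Math. 97 (1989).
- [Od] C. Odden, *The baseleaf preserving mapping class group of the universal hyperbolic solenoid*, Trans. AMS 357 (2005).
- [Ro] H. Royden, *Automorphisms and isometries of Teichmüller space*, Ann. of Math. Studies 66, 1971.
- [Ru] W. Rudin, *$L^p$-isometries and equimeasurability*, Indiana Univ. Math. J. 25 (1976).
- [Ša] D. Šarić, *The Teichmüller theory of the solenoid*, in *Handbook of Teichmüller theory II*, EMS, 2009.
- [Su1] D. Sullivan, *Bounds, quadratic differentials, and renormalization conjectures*, AMS Centennial Publications II, 1992.
- [Su2] D. Sullivan, *Linking the universalities of Milnor–Thurston, Feigenbaum and Ahlfors–Bers*, in *Topological methods in modern mathematics*, Publish or Perish, 1993.
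- [Vä] J. Väisälä, *A proof of the Mazur–Ulam theorem*, Amer. Math. Monthly 110 (2003).
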